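\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oD}{\overline{D}}

\begin{document}
\title[Trapped semiflexible polymers]{A Short Proof of Well-posedness and
Regularity for Trapped Semiflexible Polymers in a Half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang and Vel\'azquez described a semiflexible polymer in a half-plane by a
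kinetic Fokker-Planck equation with a \textit{trapping} boundary condition. We
give a short proof of their main theorems: the problem has a unique
measure-valued solution, which is smooth away from the singular boundary and
H\"older continuous up to it, and all of whose mass is eventually trapped. The
solution is the law of an explicit random curve. Its smoothness at the wall is
interior hypoellipticity in a slit domain. The H\"older estimate comes from a
coupling and a symmetric random walk, and it holds with the endpoint exponents
$1/6$ in position and $1/2$ in angle. No regularized problem, barrier or
hypergeometric function is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semiflexible polymers near a wall}
In the wormlike chain model of Kratky and Porod \cite{KP}, a polymer is a curve
of unit speed whose tangent performs a Brownian motion. Rigorous results on
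related free and confined chains can be found in \cite{HV}. Jang and
Vel\'azquez \cite{JV} studied a wormlike chain in a half-plane. They argued from
a discrete model that a chain which meets the wall turns to the nearer
tangential direction and then follows the wall. Their main theorems concern the
well-posedness, the regularity and the long-chain behavior of the resulting
boundary value problem.

The argument of \cite{JV} solves two adjoint problems, each by a double
regularization and the Hille-Yosida theorem. It obtains H\"older continuity by
correcting the hypergeometric barriers of \cite{HJV}, and the long-chain limit
from an analysis of stationary solutions. We know of no other proof for this
model. The purpose of this paper is to derive the theorems directly from the
random curve.

\subsection{The Fokker-Planck equation and the trapping condition}
Let $\T=\R/2\pi\mathbb Z$ and $n(\theta)=(\cos\theta,\sin\theta)$. Points of
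$\Omega=\R^2\times\T$ are written $z=(x,\theta)$, and $z+h=(x+h,\theta)$ for
$h\in\R^2$. The variable $t$ is the length of the chain. We set
\[
\cP=\partial_t+n\cdot\nabla_x-\partial_\theta^2,\qquad
\cA=-\cP^*=\partial_t+n\cdot\nabla_x+\partial_\theta^2 .
\]
The equation is $\cP f=0$ in $D=\{z\in\Omega:x_2>0\}$. Chains arrive at the wall
through $\Gamma=\{x_2=0,\ \sin\theta\le0\}$, which is the union of
\[
\Gamma_+=\{x_2=0,\ -\tfrac\pi2\le\theta\le0\}\quad\text{and}\quad
\Gamma_-=\{x_2=0,\ -\pi\le\theta<-\tfrac\pi2\}.
\]
The trapping condition says that mass arriving at $\Gamma_\pm$ continues along
the wall with velocity $(\pm1,0)$. Thus one looks for $f$ in the form
\begin{equation}\label{decomp}
f(t)=f_r(t)+\rho_+(t)\,\delta(x_2)\delta(\theta)
+\rho_-(t)\,\delta(x_2)\delta(\theta+\pi),
\end{equation}
with $f_r(t)\in\cM_+(D)$ and $\rho_\pm(t)\in\cM_+(\R)$. Here $\cM_+$ denotes
the finite nonnegative Borel measures. Following \cite{JV}, we call
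\[
\Sigma=\{x_2=0,\ \sin\theta=0\}\quad\text{and}\quad
\Pi=\{x_2=0,\ \theta=-\tfrac\pi2\}
\]
the \textit{singular boundary} and the \textit{pathological set}.

\subsection{Weak formulation}
A \textit{test function} on $[0,T]$ is a bounded function $\phi$ on
$[0,T]\times\oD$ which is continuous on $[0,T]\times(\oD\setminus\Pi)$, is of
class $C^{1,1,1,2}_{t,x_1,x_2,\theta}$ on
$(0,T)\times(\oD\setminus(\Sigma\cup\Pi))$, and reduces on $\Gamma_\pm$ to a
function $\phi_\pm(t,x_1)$ independent of $\theta$.

\begin{definition}\label{def:weak}
Let $f_{in}\in\cM_+(\oD)$. A measurable family $(f(t))_{t>0}$ of the form
\eqref{decomp} is a weak solution with datum $f_{in}$ if
\begin{multline}\label{weak}
\int\phi(T)\,df(T)-\int\phi(0)\,df_{in}\\
=\int_0^T\!\!\int_D\cA\phi\,df_r(t)\,dt
+\sum_\pm\int_0^T\!\!\int_\R(\partial_t\pm\partial_{x_1})\phi_\pm\,
d\rho_\pm(t)\,dt
\end{multline}
for every $T>0$ and every test function for which the integrals converge
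absolutely. We put $f(0)=f_{in}$, and we let $f_r(0)$ be the restriction of
$f_{in}$ to $\oD\setminus\Gamma$.
\end{definition}

\begin{remark}\label{rem:def}
This is \cite[Definition 1.4]{JV}, with two conventions made explicit.

(a) Test functions may jump at $\Pi$, as do the adjoint solutions used in
\cite{JV}; see Section 1.10.3 there. The printed definition asks for continuity
at $\Pi$ too. Read literally, this forces $\phi_+=\phi_-$, and then uniqueness is
false: a unit mass on the wall may follow $x_1=t$ forever, or it may pass from
$\rho_+$ to $\rho_-$ at $t=1$ and follow $x_1=2-t$. Only the uniqueness of
$\rho_\pm$ is affected. Our proofs of existence, of the uniqueness of $f_r$, and
of Theorem \ref{thm:prop} are valid under the literal reading as well.

(b) In \cite{JV} a point at infinity is added to $\oD$. An atom there plays no
role. Our uniqueness proof uses only compactly supported test functions, and the
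choice $\phi=1$ then shows that the atom is constant in $t$.
\end{remark}

\subsection{Main theorems}
The following statements are Theorems 1.6 and 1.7 of \cite{JV}.

\begin{theorem}\label{thm:wp}
For every $f_{in}\in\cM_+(\oD)$ there is exactly one weak solution.
\end{theorem}

\begin{theorem}\label{thm:prop}
This solution has the following properties.
\begin{enumerate}
\item (Hypoellipticity) For every $t>0$ the measure $f_r(t)$ has a density, and
this density is $C^\infty$ on $(0,\infty)\times(\oD\setminus\Sigma)$. On this set
$f=f_r$.
\item (H\"older continuity up to the singular boundary) Extend the density by
$0$ on $\Sigma$. If $(t,x,\theta)$ and $(t,x',\theta')$ lie in a compact set
$\mathcal K\subset(0,\infty)\times\oD$, then
\[
|f_r(t,x,\theta)-f_r(t,x',\theta')|
\le C_{\mathcal K}\big(|x-x'|^{\alpha}+|\theta-\theta'|^{3\alpha}\big)
\quad\text{for all }0<\alpha\le\tfrac16 ,
\]
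where $C_{\mathcal K}$ depends only on $\mathcal K$ and $f_{in}$.
\item (Accumulation on the wall) The mass of $f_r(t)$ is nonincreasing on
$[0,\infty)$.
\item (Conservation) The mass of $f(t)$ is constant on $[0,\infty)$.
\item (Long-chain asymptotics) The mass of $f_r(t)$ tends to $0$ as
$t\to\infty$.
\end{enumerate}
\end{theorem}

The inequality in (2), for $x_1=x_1'$ and $\alpha<1/6$, is the sense in which
H\"older continuity is treated in \cite[Section 8]{JV}. It necessarily concerns
$f_r$ and $t>0$, because $f$ has Dirac layers on $\Sigma$ and $f_{in}$ is an
arbitrary measure. The endpoint $\alpha=1/6$, the H\"older continuity in $x_1$
and the smoothness at $\Pi$ go beyond \cite{JV}.

\subsection{Main ideas and earlier work}
Apart from textbook facts on Brownian motion \cite{RY}, we use H\"ormander's
interior theorem and van der Corput's lemma. Both are stated where they are
needed.

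\subsubsection{Use of the random curve}
The curve is described informally in \cite[Section 1.10.5]{JV}. It is an
explicit function of a Brownian path, so no generator has to be constructed.
Existence follows from It\^o's formula, and (3)--(5) follow because the curve
meets the wall. For the absorbed Langevin process, the corresponding
probabilistic theory is due to Leli\`evre, Ramil and Reygner \cite{LRR}. Like
them, we use the reversal of the velocity and the fact that the singular
boundary is never hit. As in \cite{JV}, uniqueness is proved by duality.

\subsubsection{A slit domain}
We let the curve pass through the wall, and we stop it only when its tangent is
next horizontal. This changes nothing in $D$. It turns every nonsingular
boundary point into an interior point, where H\"ormander's theorem applies. The
same construction gives the adjoint solutions.

\subsubsection{The exponent $1/6$}
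Observed at suitable horizontal tangents, the height of the curve is a symmetric
random walk. It makes about $1/r$ steps of size $r^3$ per unit length, so it
stays positive with probability of order $r^{1/2}$. This reduction is Sinai's
\cite{Si}; see also \cite{IW,BB,BBT}. The square root is Sparre Andersen's law
\cite{SA}. We prove the inequality that we need by splitting the walk at its
minimum, as in \cite[Proposition 1.3]{DDG}.

\subsubsection{Coupling}
We pass from the survival estimate to H\"older continuity by comparing a curve
with a translate and with a mirror image. Mirror coupling goes back to
\cite{LR}, and it was applied to hypoelliptic diffusions in \cite{BCK}. For
kinetic equations with velocity in $\R^d$, H\"older estimates with the endpoint
exponent were obtained by analytic methods by Zhu \cite{Zhu} and by Kim and
Weidner \cite{KW}. The operator $\cP$ is not of their form, since on $\Sigma$ two
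brackets are needed to produce $\partial_{x_1}$.

\subsection{Outline of the paper}
Section \ref{sec:slit} introduces the curve and the slit domain. Section
\ref{sec:adj} proves the H\"older estimate and solves the adjoint problem.
Theorem \ref{thm:wp} is proved in Section \ref{sec:wp}, and Theorem
\ref{thm:prop} in Sections \ref{sec:reg} and \ref{sec:mass}. Unless we say
otherwise, $c$ and $C$ are positive absolute constants.

\section{The chain in a slit domain}\label{sec:slit}
This section constructs solutions of $\cP g=m$ which are smooth up to the
nonsingular part of the wall.

\subsection{The free chain}
Let $W$ be a Brownian motion with $W_0=0$ and variance $2t$. Under $\PP_z$, the
\textit{free chain} $Z=(X,\Theta)$ starts at $z=(x,\theta)$ and is given by
\[
\Theta_t=\theta+W_t,\qquad X_t=(X_1(t),X_2(t))=x+\int_0^tn(\Theta_s)\,ds .
\]
It is a strong Markov process, and $(t,Z_t)$ has generator $\cA$. For $z\in\oD$
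let
\[
\tau=\inf\{t\ge0:Z_t\in\Gamma\}.
\]
A $C^1$ curve that reaches the wall from above does so with $\sin\Theta\le0$.
Hence $Z_t\in D$ for $0<t<\tau$.

\begin{lemma}\label{lem:hit}
For every $z\in\oD$ we have $\PP_z(\tau<\infty)=1$.
\end{lemma}

\begin{proof}
Since $\cA(x_2+\sin\theta)=0$, the process $X_2+\sin\Theta$ is a continuous
martingale. Its quadratic variation $2\int_0^t\cos^2\Theta_s\,ds$ tends to
infinity, by the ergodicity of Brownian motion on $\T$. So the martingale is
almost surely unbounded below. Up to time $\tau$ it is at least $-1$.
\end{proof}

\subsection{Smoothness across the wall}
H\"ormander's theorem \cite[Theorem 1.1]{Ho} includes the following statement.
If two smooth real vector fields $V_0,V_1$ and their iterated brackets span the
tangent space at each point of an open set, then a distribution $u$ is smooth
wherever $(V_1^2+V_0)u$ is smooth. This applies to $-\cP$ with
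$V_1=\partial_\theta$ and $V_0=-\partial_t-n\cdot\nabla_x$, because
$[V_1,V_0]=-n'\cdot\nabla_x$ and $[V_1,[V_1,V_0]]=n\cdot\nabla_x$.

Let $m\in\cM_+(\R\times\Omega)$ be carried by $\R\times\oD$. Suppose that it has
a smooth density on $I\times\Omega$, where $I$ is an open interval. For a closed
set $K\subset\Omega$ let $\tau_K=\inf\{t\ge0:Z_t\in K\}$, and define a locally
finite measure $g^K$ on $\R\times\Omega$ by
\[
\int\varphi\,dg^K=\int\E_z\Big[\int_0^{\tau_K}\varphi(t+s,Z_s)\,ds\Big]\,m(dt,dz).
\]
For $\varphi\in C_c^\infty(\R\times(\Omega\setminus K))$, It\^o's formula gives
$\int\cA\varphi\,dg^K=-\int\varphi\,dm$. By H\"ormander's theorem,
\begin{equation}\label{offK}
g^K\text{ is a smooth solution of }\cP g^K=m\text{ on }I\times(\Omega\setminus K).
\end{equation}

\begin{lemma}[Slit domain]\label{lem:slit}
On $I\times D$ the measure $g^\Gamma$ has a density $g$ which extends smoothly to
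$I\times(\oD\setminus\Sigma)$ and solves $\cP g=m$. If we set $g=0$ on $\Sigma$,
then $g$ is locally bounded on $I\times\oD$ and vanishes on
$\{x_2=0,\ \sin\theta\ge0\}$.
\end{lemma}

\begin{proof}
Take $K=\{x_2\le0,\ \sin\theta=0\}$, so that $K\cap\oD=\Sigma$ and
$\tau_K\ge\tau$. After time $\tau$, the height $X_2$ decreases until $\sin\Theta$
vanishes, and at that moment the chain is in $K$. Hence $X_2\le0$ and
$\sin\Theta<0$ on $[\tau,\tau_K)$. It follows that $g^K=g^\Gamma$ over $D$, and
that $g^K=0$ over $\{x_2<0,\ \sin\theta>0\}$. Now \eqref{offK} gives the smooth
extension and, by continuity, its boundary values. Finally
$0\le g^K\le g^\emptyset$, and $g^\emptyset$ is smooth on all of $I\times\Omega$
by \eqref{offK}.
\end{proof}

\subsection{It\^o's formula up to the wall}

\begin{lemma}\label{lem:ito}
Let $\phi$ be bounded on $[0,T]\times\oD$, continuous on
$[0,T]\times(\oD\setminus(\Sigma\cup\Pi))$, and of class $C^{1,1,1,2}$ on
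$(0,T)\times D$. Let $0\le t<T$, $z\in\oD$ and $S=\tau\wedge(T-t)$. Then
\[
\E_z\phi(t+S,Z_S)-\phi(t,z)=\E_z\int_0^S\cA\phi(t+s,Z_s)\,ds,
\]
provided that the right-hand side converges absolutely.
\end{lemma}

\begin{proof}
We first show that a line $\Lambda=\{x_2=0,\ \theta=\theta_0\}$ is almost surely
not visited at positive times. Fix $0<a<b$, and let $p$ be the probability of a
visit during $[a,b]$. Let $0<r<1$. By Brownian scaling and $|\dot X|=1$, a chain
started on $\Lambda$ stays in $B_r=\{|x_2|\le r^2,\ |\theta-\theta_0|\le r\}$ for
a time $r^2$ with probability at least $c$. The strong Markov property gives the
first inequality in
\[
c\,p\,r^2\le\int_a^{b+1}\PP_z(Z_s\in B_r)\,ds\le C_{a,b,z}\,r^3 .
\]
The second holds because $|X_s-x|\le s$ and, by \eqref{offK} with $K=\emptyset$
and $m=\delta_{(0,z)}$, the free chain has a smooth space-time density for $s>0$.
Letting $r\to0$, we find $p=0$.

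The lemma is trivial for $z\in\Gamma$. For $z\notin\Gamma$ the chain avoids
$\Sigma\cup\Pi$, so $s\mapsto\phi(t+s,Z_s)$ is almost surely continuous on
$[0,S]$. On the event $\{\varepsilon<S\}$, apply It\^o's formula between
$\varepsilon$ and
\[
\inf\{s\ge\varepsilon:\ X_2(s)\le1/k\ \text{ or }\ t+s\ge T-1/k\}.
\]
This involves $\phi$ only on a compact subset of $(0,T)\times D$, so the
stochastic integral has mean zero. Let $k\to\infty$ and then $\varepsilon\to0$,
using dominated convergence.
\end{proof}

It remains to understand $g$ near $\Sigma$, which is the subject of the next
section.

\section{The solvability of the adjoint problem}\label{sec:adj}
The main result of this section is the H\"older estimate of Proposition
\ref{prop:holder}. We prepare it with one lemma about the wall and one about the
free chain.

The following bound will be used twice. For $d>0$, let $\eta$ be the first zero
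of $d+W$, and let $H$ be the maximum of $d+W$ on $[0,\eta]$. Optional stopping
and the reflection principle give $\PP(H>a)\le d/a$ and
$\PP(\eta>t)\le d/\sqrt t$. Since $(H\eta)^{1/6}\le H^{1/2}+\eta^{1/4}$,
integrating these tails yields
\begin{equation}\label{moments}
\E\big[H^{1/2}+\eta^{1/4}+(H\eta)^{1/6}\big]\le Cd^{1/2}.
\end{equation}

\subsection{The survival probability}

\begin{lemma}\label{lem:surv}
For $z=(x_1,y,\theta)\in\oD$ we have
\[
q(y,\theta):=\E_z[1-e^{-\tau}]\le C\big(y^{1/6}+(\sin\theta)_+^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We have $q=\PP_z(\tau>\mathbf e)$, where $\mathbf e$ is an independent
exponential time of mean one. The function $q$ is at most $1$, nondecreasing in
$y$, and invariant under $\theta\mapsto\pi-\theta$. So we may assume that $y$ is
small and $|\theta|\le\pi/2$.

\textit{Step 1: $\theta=0$.} Write $y=r^3$ with $0<r<1$, and start a free chain
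at $(0,0,0)$. Let $T_0=0$. Let $T_{k+1}$ be the first time at which
$\sin\Theta=0$ after $\Theta$ has moved a distance $r$ from $\Theta_{T_k}$. Put
$Y_k=X_2(T_k)$. By the strong Markov property and the symmetry $W\mapsto-W$, the
pairs $(T_{k+1}-T_k,\,Y_{k+1}-Y_k)$ are independent and identically distributed,
and their law is invariant under a change of sign of the second entry. With
$p=\E e^{-T_1}$, the mean exit times from $(-r,r)$ and $(0,\pi)$ give
\[
1-p\le\E T_1=\frac{r^2}2+\frac{r(\pi-r)}2=\frac{\pi r}2 .
\]

Let $a_0=1$ and $a_N=\E[e^{-T_N};\,Y_1>0,\dots,Y_N>0]$. Reversing the order and
the signs of the first $k$ steps, we obtain
\[
\E\big[e^{-T_N};\ Y_j>Y_k\text{ for all }j\in\{0,\dots,N\}\setminus\{k\}\big]
=a_ka_{N-k}.
\]
These events are disjoint for $k=0,\dots,N$, so $\sum_ka_ka_{N-k}\le p^N$.
Summing over $N$ gives $(\sum_Na_N)^2\le(1-p)^{-1}$. Let $G$ be the event that
$Y_k>0$ for all $k\ge1$ with $T_k<\mathbf e$. Then
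\[
\PP(G)=\sum_{N\ge0}\E\big[e^{-T_N}-e^{-T_{N+1}};\,Y_1>0,\dots,Y_N>0\big]
=(1-p)\sum_{N\ge0}a_N\le\sqrt{\frac{\pi r}2}.
\]

On the other hand, $G$ occurs if $T_1<\mathbf e$, $Y_1>r^3$, and the chain avoids
the wall between $T_1$ and $\mathbf e$. Therefore
\[
\PP(G)\ge\E[e^{-T_1};\,Y_1>r^3]\;q(r^3,0).
\]
Realize $W$ as $W_t=r\widetilde W_{t/r^2}$ for a fixed Brownian motion
$\widetilde W$, and let $\widetilde T$ be the first zero of $\widetilde W$ after
$|\widetilde W|$ reaches $1$. Almost surely $T_1=r^2\widetilde T$ for small $r$,
and
\[
r^{-3}Y_1=\int_0^{\widetilde T}\frac{\sin(r\widetilde W_s)}r\,ds
\longrightarrow\int_0^{\widetilde T}\widetilde W_s\,ds\qquad(r\to0).
\]
The limit exceeds $1$ with positive probability. By Fatou's lemma,
$\E[e^{-T_1};\,Y_1>r^3]\ge c$ for small $r$. This proves $q(y,0)\le Cy^{1/6}$.

\textit{Step 2: $\theta\ne0$.} Let $S$ be the first zero of $\sin\Theta$. By the
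strong Markov property and Step 1,
\begin{equation}\label{step2}
q(y,\theta)\le\E_z[\tau\wedge S]+C\,\E_z\big[X_2(S)^{1/6};\,S<\tau\big].
\end{equation}
If $\theta>0$, take $d=\theta$ in \eqref{moments}. Then $X_2(S)\le y+H\eta$ and
$\E_zS=\theta(\pi-\theta)/2$, so the right-hand side of \eqref{step2} is at most
$C(y^{1/6}+\theta^{1/2})$.

If $\theta<0$, the height decreases up to time $S$. Hence $X_2(S)\le y$ and
$\int_0^{\tau\wedge S}|\sin\Theta_s|\,ds\le y$. The Green function of
$-\partial_\theta^2$ on $(0,\pi)$ is $(u\wedge v)(\pi-u\vee v)/\pi\le C\sin v$,
so $\E_z\int_0^S|\sin\Theta_s|^{-1}ds\le C$. The Cauchy-Schwarz inequality now
gives $\E_z[\tau\wedge S]\le Cy^{1/2}$, and \eqref{step2} is at most $Cy^{1/6}$.
\end{proof}

\subsection{Translations of the free chain}
The next lemma is a crude form of the enhanced dissipation estimate for shear
flows; see \cite{BCZ} for much finer results. We derive it from van der Corput's
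lemma \cite[Chapter VIII, \S1.2]{St}: if $k\ge2$, $\Phi$ is real and smooth, and
$|\Phi^{(k)}|\ge\lambda>0$ on a bounded interval $J$, then for smooth $w$
\begin{equation}\label{vdc}
\Big|\int_Je^{i\Phi}w\Big|\le C_k\lambda^{-1/k}
\big(\|w\|_{L^\infty(J)}+\|w'\|_{L^1(J)}\big).
\end{equation}

\begin{lemma}\label{lem:free}
If $F$ is a Borel function on $\Omega$ with $|F|\le1$, then
\[
\big|\E_z[F(Z_t+h)-F(Z_t)]\big|\le C|h|\,t^{-6}
\qquad(z\in\Omega,\ h\in\R^2,\ 0<t\le1).
\]
\end{lemma}

\begin{proof}
We may take $x=0$. For $\xi\in\R^2$, the operators
$Q_t\varphi(\theta)=\E_{(0,\theta)}[e^{i\xi\cdot X_t}\varphi(\Theta_t)]$ form a
contraction semigroup on the bounded Borel functions on $\T$. We claim that
$\|Q_\delta\|\le1/2$ for $\delta=M|\xi|^{-2/5}$, if $M$ is a large constant and
$|\xi|$ is large enough. In particular $\delta\le1$.

Separating the first sine mode of the Brownian bridge, write
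\[
W_s=V_s+\sqrt\delta\,\gamma\,b_s,\qquad b_s=\sin(\pi s/\delta),\qquad
0\le s\le\delta .
\]
Here $\gamma=\frac2{\pi\sqrt\delta}\int_0^\delta\cos(\pi s/\delta)\,dW_s$ is a
centered Gaussian variable of variance $4/\pi^2$, independent of $V$. Condition on
$V$. Then $\Theta_\delta$ is fixed, and $\xi\cdot X_\delta=\Phi(\gamma)$, where
\[
\Phi^{(k)}(\gamma)=\delta^{k/2}\int_0^\delta b_s^k\;
\xi\cdot n^{(k)}\big(\theta+V_s+\sqrt\delta\,\gamma b_s\big)\,ds .
\]
The vectors $n''(\theta)$ and $n'''(\theta)$ are orthonormal, so
$|\xi\cdot n^{(k)}(\theta)|\ge|\xi|/\sqrt2$ for $k=2$ or $k=3$. On the event
$\{\sup|V|\le\frac14,\ \sqrt\delta|\gamma|\le\frac14\}$, the factor
$\xi\cdot n^{(k)}$ in the integral keeps its sign and has modulus at least
$|\xi|/5$. There $|\Phi^{(k)}|\ge c|\xi|\delta^{5/2}=cM^{5/2}$. Apply
\eqref{vdc}, with $w$ the density of $\gamma$. For $M$ large, this event
contributes at most $\frac14\sup|\varphi|$ to $|Q_\delta\varphi(\theta)|$. Its
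complement has probability at most $\frac14$ when $\delta$ is small. The claim
follows.

By the semigroup property, $\|Q_t\|\le Ce^{-ct|\xi|^{2/5}}$ for all $\xi$ and all
$t\le1$. Let $\mu$ be the conditional law of $X_t$ given $\Theta_t$, and
$\hat\mu$ its characteristic function. Choosing $\varphi$ to cancel the phase of
$\hat\mu(\xi)$, we see that $\E|\hat\mu(\xi)|\le\|Q_t\|$. By Fourier inversion,
$\mu$ almost surely has a $C^1$ density. This density is supported in the disc of
radius $t$, so
\[
\E\|\nabla\mu\|_{L^1}\le Ct^2\int_{\R^2}|\xi|\,e^{-ct|\xi|^{2/5}}d\xi
\le Ct^{2-15/2}\le Ct^{-6}.
\]
The quantity in the lemma is at most $|h|\,\E\|\nabla\mu\|_{L^1}$.
\end{proof}

\subsection{The H\"older estimate}

\begin{proposition}\label{prop:holder}
Let $\phi$ be bounded on $[0,1]\times\oD$ and smooth on
$[0,1]\times(\oD\setminus\Sigma)$. Suppose that $\phi$ vanishes on $\Gamma$ and
at $t=1$, and that $|\cA\phi|\le1$ in $(0,1)\times D$. Then, on $[0,1]\times\oD$,
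\[
|\phi(t,x,\theta)-\phi(t,x',\theta')|
\le C\big(|x-x'|^{1/6}+|\theta-\theta'|^{1/2}\big).
\]
\end{proposition}

\begin{proof}
Put $\phi=0$ for $t>1$. Let $\psi=-\cA\phi$ in $(0,1)\times D$, and $\psi=0$
elsewhere in $\R\times\Omega$. Lemma \ref{lem:ito} gives
\begin{equation}\label{rep}
\phi(t,z)=\E_z\Big[\phi(t+S,Z_S)+\int_0^S\psi(t+s,Z_s)\,ds\Big]
\end{equation}
for $S=\tau$, in which case the first term vanishes. By the strong Markov
property, \eqref{rep} then holds for every stopping time $S\le\tau$. Moreover
$|\phi(t,z)|\le\E_z[\tau\wedge1]\le2q(x_2,\theta)$, so Lemma \ref{lem:surv} gives
\begin{equation}\label{decay}
|\phi(t,z)|\le C\big(x_2^{1/6}+(\sin\theta)_+^{1/2}\big).
\end{equation}

\textit{Step 1: equal angles.} By symmetry we may assume that $h=x'-x$ has
$h_2\ge0$. The translate $Z+h$ is a chain started at $z+h$, and it does not reach
$\Gamma$ before $Z$ does. Apply \eqref{rep} to both chains, with $S$ the hitting
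time $\tau$ of $Z$. By the strong Markov property,
\[
\phi(t,z+h)-\phi(t,z)=\E_z\phi(t+\tau,Z_\tau+h)+w(t,z)-\E_zw(t+\tau,Z_\tau),
\]
where
\[
w(t,z)=\int_0^\infty\E_z\big[\psi(t+s,Z_s+h)-\psi(t+s,Z_s)\big]\,ds .
\]
Since $Z_\tau\in\Gamma$, \eqref{decay} bounds the first term by $C|h|^{1/6}$. For
$t\ge0$, Lemma \ref{lem:free} gives
$|w|\le\int_0^1\min(2,C|h|s^{-6})\,ds\le C|h|^{1/6}$.

\textit{Step 2: equal positions.} Choose real representatives of the angles, and
order them so that $\theta-\theta'=2d>0$. Let $Z$ start at $(x,\theta)$ and be
driven by $W$. Let $Z'$ start at $(x,\theta')$ and be driven by $-W$. The angles
differ by $2(d+W)$. In the notation of \eqref{moments}, they meet at time $\eta$,
and until then
\[
|\Theta-\Theta'|\le2H,\qquad|X-X'|\le2H\eta .
\]
Let $S=\eta\wedge\tau\wedge\tau'$, where $\tau'$ is the hitting time of $Z'$. We
have
\[
|\phi(t+S,Z_S)-\phi(t+S,Z'_S)|\le C\big((H\eta)^{1/6}+H^{1/2}\big).
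\]
Indeed, if $S=\eta$ this follows from Step 1. Otherwise one chain is in $\Gamma$,
where $\phi=0$. The other has $x_2\le2H\eta$ and $\sin\theta\le2H$, so
\eqref{decay} applies. The two integrals in \eqref{rep} differ by at most
$2(\eta\wedge1)\le2\eta^{1/4}$. Hence \eqref{moments} gives
$|\phi(t,x,\theta)-\phi(t,x,\theta')|\le Cd^{1/2}$.
\end{proof}

\subsection{Solvability}
Reading a chain from its other end exchanges the equation and its adjoint. More
precisely, if $\check g(t,x,\theta)=g(-t,x,\theta+\pi)$, then $\cP g=m$ is
equivalent to $\cA\check g=-\check m$.

\begin{corollary}\label{cor:holder}
On each compact subset of $I\times\oD$, the function $g$ of Lemma \ref{lem:slit}
satisfies
\[
|g(t,x,\theta)-g(t,x',\theta')|\le C'\big(|x-x'|^{1/6}+|\theta-\theta'|^{1/2}\big)
\]
for some $C'<\infty$. In particular, $g$ is continuous on $I\times\oD$.
\end{corollary}

\begin{proof}
Let $\chi(t,x)$ be a smooth cutoff with compact support in $J\times\R^2$, where
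$J\subset-I$ is an open interval of length at most $1$. By Lemma \ref{lem:slit},
$\chi\check g$ is bounded, smooth off $\Sigma$, and zero on $\Gamma$. Since $\chi$
does not depend on $\theta$, the function
$\cA(\chi\check g)=-\chi\check m+\check g\,\cA\chi$ is bounded. After a
translation in $t$, Proposition \ref{prop:holder} applies to a multiple of
$\chi\check g$. Finitely many such cutoffs give the estimate. Continuity at
$\Sigma$ follows because $g=0$ there.
\end{proof}

\begin{corollary}[Adjoint solutions]\label{cor:adj}
Let $0\le\psi\in C_c^\infty((0,T)\times D)$. There is a continuous test function
$\phi$, with compact support in $[0,T]\times\oD$, such that
\[
\cA\phi=-\psi,\qquad\phi_+=\phi_-=0,\qquad\phi(T)=0 .
\]
\end{corollary}

\begin{proof}
Take $m=\check\psi$ and $I=\R$ in Lemma \ref{lem:slit}, and let $\phi=\check g$.
It is continuous by Corollary \ref{cor:holder}. Since $m$ has compact support in
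$\{t>-T\}$ and chains have unit speed, $g$ vanishes for $t\le-T$ and has bounded
support for $-T\le t\le0$.
\end{proof}

These are the test functions that will determine $f_r$ in the next section.

\section{Existence and uniqueness by duality}\label{sec:wp}
We now construct the solution and prove that there is no other. Define the
\textit{trapped chain} by $\overline Z_t=Z_t$ for $t<\tau$ and, for $t\ge\tau$,
\[
\overline Z_t=
\begin{cases}
(X_1(\tau)+(t-\tau),\,0,\,0)&\text{if }Z_\tau\in\Gamma_+,\\
(X_1(\tau)-(t-\tau),\,0,\,-\pi)&\text{if }Z_\tau\in\Gamma_-.
\end{cases}
\]
Write $\PP_{in}=\int\PP_z\,f_{in}(dz)$ and set, for $t>0$,
\begin{equation}\label{solution}
f(t)=\PP_{in}(\overline Z_t\in\cdot\,),\qquad
f_r(t)=\PP_{in}(Z_t\in\cdot\,,\ t<\tau).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
\textit{Existence.} The family \eqref{solution} has the form \eqref{decomp}. Let
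$\phi$ be as in Definition \ref{def:weak}, and let $S=\tau\wedge T$. The boundary
condition on $\phi$ gives $\phi(S,\overline Z_S)=\phi(S,Z_S)$, so
\[
\phi(T,\overline Z_T)-\phi(0,Z_0)
=\big[\phi(S,Z_S)-\phi(0,Z_0)\big]
+\big[\phi(T,\overline Z_T)-\phi(S,\overline Z_S)\big].
\]
Integrate with respect to $\PP_{in}$. By Lemma \ref{lem:ito}, the first bracket
gives the term with $f_r$ in \eqref{weak}. The second bracket is the integral of
$(\partial_t\pm\partial_{x_1})\phi_\pm$ along the straight part of the chain, and
it gives the terms with $\rho_\pm$.

\textit{Uniqueness of $f_r$.} Let $f$ be any weak solution. With $\psi$ and $\phi$
as in Corollary \ref{cor:adj}, \eqref{weak} reads
\[
\int_0^T\!\!\int_D\psi\,df_r(t)\,dt=\int\phi(0)\,df_{in}.
\]
Thus $f_{in}$ determines the measure $f_r(t)\,dt$. By \eqref{weak} again, it
determines $\int\phi(T)\,df(T)$ for every $T$ and every test function such that
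\begin{equation}\label{good}
\cA\phi\text{ is bounded}\qquad\text{and}\qquad
(\partial_t+\partial_{x_1})\phi_+=(\partial_t-\partial_{x_1})\phi_-=0 .
\end{equation}
Taking $\phi\in C_c^\infty(D)$, we see that it determines $f_r(T)$ for every $T$.

\textit{Uniqueness of $\rho_\pm$.} We need test functions that separate
$\Gamma_+$ from $\Gamma_-$. Near $\Pi$ the equation resembles a heat equation with
time variable $x_2$, which suggests the profile
\[
\Psi(u)=\frac1{\sqrt{4\pi}}\int_{-\infty}^ue^{-v^2/4}\,dv,\qquad
u=\frac{\cos\theta}{\sqrt{x_2}} .
\]
From $\Psi''=-\frac u2\Psi'$ and $(1+\sin\theta)/x_2=u^2/(1-\sin\theta)$ we get
\[
\cA[\Psi(u)]=-u\Psi'(u)\Big(1+\frac{u^2\sin\theta}{2(1-\sin\theta)}\Big),\qquad
\partial_\theta[\Psi(u)]=-u\Psi'(u)\tan\theta .
\]
The first expression is bounded where $\sin\theta\le\frac12$, and the second where
$0\le\sin\theta\le\frac12$. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,0]$
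and to $0$ on $[\frac12,\infty)$. For $a\in C_c^\infty(\R)$ and either sign, put
\[
\phi=a(x_1\mp t)\,\zeta(x_2)\,\zeta(\sin\theta)\,\Psi(\pm u).
\]
This function extends smoothly to $\oD\setminus\Pi$. With the appropriate values
on $\Pi$, it equals $a(x_1\mp t)$ on $\Gamma_\pm$ and $0$ on $\Gamma_\mp$. Since
$\Psi(-u)=1-\Psi(u)$, the two bounds above show that it satisfies \eqref{good}.
As $f_r(T)$ is already known, $f_{in}$ determines
$\int a(x_1\mp T)\,d\rho_\pm(T)$ for every $a$, and hence $\rho_\pm(T)$.
\end{proof}

The remaining two sections read off Theorem \ref{thm:prop} from
\eqref{solution}.

\section{Hypoellipticity and H\"older continuity}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:prop} (1) and (2)]
Take $m=\delta_0\otimes f_{in}$ and $I=(0,\infty)$, so that $m=0$ on
$I\times\Omega$. By \eqref{solution}, $g^\Gamma=f_r(t)\,dt$. Let $g$ be the density
given by Lemma \ref{lem:slit}. For $\varphi\in C_c(D)$, the two functions
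\[
t\mapsto\int\varphi\,df_r(t)=\int\varphi(Z_{t\wedge\tau})\,d\PP_{in}
\qquad\text{and}\qquad t\mapsto\int\varphi\,g(t)\,dz
\]
are continuous on $I$ and agree almost everywhere. So $g(t)$ is the density of
$f_r(t)$ for every $t>0$. Now (1) follows from Lemma \ref{lem:slit}, and (2) with
$\alpha=1/6$ from Corollary \ref{cor:holder}. On a compact set this implies (2)
for all smaller $\alpha$.
\end{proof}

\section{Balance of mass and long-chain asymptotics}\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{thm:prop} (3), (4) and (5)]
The choice $\phi=1$ in \eqref{weak} gives (4). For $t\ge0$ the mass of $f_r(t)$ is
$\PP_{in}(\tau>t)$. This is nonincreasing in $t$, and it tends to $0$ by Lemma
\ref{lem:hit}.
\end{proof}

\begin{remark}
Formula \eqref{solution} also identifies the limiting profiles on the wall. In
the moving coordinate $x_1\mp t$, the measure $\rho_\pm(t)$ equals
$\PP_{in}(X_1(\tau)\mp\tau\in\cdot\,,\ Z_\tau\in\Gamma_\pm,\ \tau\le t)$. It
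therefore increases with $t$ and converges in total variation. The two limits
together carry the whole mass of $f_{in}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCZ} J. Bedrossian and M. Coti Zelati, \emph{Enhanced dissipation,
hypoellipticity, and anomalous small noise inviscid limits in shear flows}, Arch.
Ration. Mech. Anal. \textbf{224} (2017), 1161--1204.

\bibitem{BCK} G. Ben Arous, M. Cranston, and W. S. Kendall, \emph{Coupling
constructions for hypoelliptic diffusions: two examples}, Proc. Sympos. Pure Math.
\textbf{57} (1995), 193--212.

\bibitem{BB} Q. Berger and L. B\'ethencourt, \emph{An application of Sparre
Andersen's fluctuation theorem for exchangeable and sign-invariant random
variables}, arXiv:2304.09031.

\bibitem{BBT} Q. Berger, L. B\'ethencourt, and C. Tardif, \emph{Persistence
problems for additive functionals of one-dimensional Markov processes},
arXiv:2304.09034.

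\bibitem{DDG} A. Dembo, J. Ding, and F. Gao, \emph{Persistence of iterated partial
sums}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 873--884.

\bibitem{Ho} L. H\"ormander, \emph{Hypoelliptic second order differential
equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{HV} O. Hryniv and Y. Velenik, \emph{Some rigorous results on semiflexible
polymers, I: free and confined polymers}, Stochastic Process. Appl. \textbf{119}
(2009), 3081--3100.

\bibitem{HJV} H. J. Hwang, J. Jang, and J. J. L. Vel\'azquez, \emph{The
Fokker-Planck equation with absorbing boundary conditions}, Arch. Ration. Mech.
Anal. \textbf{214} (2014), 183--233.

\bibitem{IW} Y. Isozaki and S. Watanabe, \emph{An asymptotic formula for the
Kolmogorov diffusion and a refinement of Sinai's estimates for the integral of
Brownian motion}, Proc. Japan Acad. Ser. A \textbf{70} (1994), 271--276.

\bibitem{JV} J. W. Jang and J. J. L. Vel\'azquez, \emph{Kinetic models for
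semiflexible polymers in a half-plane}, Pure Appl. Anal. \textbf{5} (2023),
145--212. Statements and numbering are quoted from arXiv:2011.01491.

\bibitem{KW} K. Kim and M. Weidner, \emph{Sharp regularity near the grazing set
for kinetic Fokker-Planck equations}, arXiv:2603.04121.

\bibitem{KP} O. Kratky and G. Porod, \emph{R\"ontgenuntersuchung gel\"oster
Fadenmolek\"ule}, Recl. Trav. Chim. Pays-Bas \textbf{68} (1949), 1106--1122.

\bibitem{LRR} T. Leli\`evre, M. Ramil, and J. Reygner, \emph{A probabilistic study
of the kinetic Fokker-Planck equation in cylindrical domains}, J. Evol. Equ.
\textbf{22} (2022); arXiv:2010.10157.

\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional
diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian
motion}, third ed., Springer, 1999.

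\bibitem{Si} Ya. G. Sinai, \emph{Distribution of some functionals of the integral
of a random walk}, Theoret. and Math. Phys. \textbf{90} (1992), 219--241.

\bibitem{SA} E. Sparre Andersen, \emph{On the fluctuations of sums of random
variables II}, Math. Scand. \textbf{2} (1954), 195--223.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Zhu} Y. Zhu, \emph{Sharp boundary regularity properties for hypoelliptic
kinetic equations}, arXiv:2509.02536.

\end{thebibliography}
\end{document}
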